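\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ti}{\tilde}
\newcommand{\m}{\mathcal}

\title[Totally geodesic hypersurfaces and focal points]{A short proof of the Mendon\c ca--Mirandola theorem on totally geodesic hypersurfaces and focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendon\c ca and Mirandola described the topology of a complete Riemannian manifold containing both a closed totally geodesic hypersurface with finite fundamental group and a complete submanifold without focal points. We give a short proof of their theorem. Its two hardest assertions follow together from one fact: if the submanifold has codimension at least two, then a lifting of the hypersurface to the universal cover meets each of its images under isometries.
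\end{abstract}

\maketitle

\section{\bf Introduction}\label{introduction}

Throughout, manifolds are smooth, connected and without boundary. In positive curvature, large totally geodesic submanifolds must intersect, and this forces them to carry the fundamental group of the ambient space.

\begin{theoremA}[Frankel \cite{Fr}]
If $M^m$ is closed with positive sectional curvature and $f:\Si\to M$ is a totally geodesic immersion of a closed manifold with $2\dim\Si\ge m$, then $f$ maps $\pi_1(\Si)$ onto $\pi_1(M)$.
\end{theoremA}

Wilking \cite{W} and Fang, Mendon\c ca and Rong \cite{FMR} obtained analogues for the higher homotopy groups. Mendon\c ca and Mirandola \cite{MM} found that, for hypersurfaces, conclusions of this kind hold with no assumption on the curvature, provided $M$ contains a submanifold without focal points. The case in which that submanifold is a point goes back to their paper \cite{MM0}.

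For an immersion $g:N\to M$, write $\m N_g$ for its normal bundle and $\m N_g^1$ for the bundle of unit normal vectors. To say that $g$ has no focal points means that the normal exponential map $\exp^\perp:\m N_g\to M$ is a local diffeomorphism. As in \cite{MM}, the starting point is the following theorem of Hermann \cite{He}, in the version for immersions due to Bolton (see \cite[Theorem B]{MM}).

\begin{theoremB}[Hermann, Bolton]
If an isometric immersion $g:N\to M$ between complete Riemannian manifolds has no focal points, then $\exp^\perp:\m N_g\to M$ is a covering map.
\end{theoremB}

A tilde denotes a universal cover, with the lifted metric, or a lifting of a map to the universal covers. We write $f_*^i$ for the homomorphism induced by $f$ on $\pi_i$, and call $f$ \emph{$\ell$-connected} if $f_*^i$ is bijective for $i<\ell$ and surjective for $i=\ell$. The boundary of the $\ep$-tubular neighborhood of a submanifold $L$ is denoted by $S_\ep(L)$. Our purpose is to give a short proof of the main theorem of \cite{MM}, numbered 1.3 there.

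\begin{theorem}[Mendon\c ca--Mirandola]\label{main}
Let $M^m$ and $N^n$ be complete Riemannian manifolds with $k=m-n\ge1$, and let $g:N\to M$ be an isometric immersion with no focal points. Let $\Si^{m-1}$ be a closed manifold with $\pi_1(\Si)$ finite, and let $f:\Si\to M$ be a totally geodesic immersion. Then $N$ is compact, $\pi_1(N)$ is finite, and the following hold for all liftings $\ti f$ and $\ti g$.
\begin{enumerate}[(1)]
\item If $k=1$, then $\ti\Si$ is diffeomorphic to $\ti N$, the map $\ti f$ is an embedding and a homotopy equivalence, and $f_*^1$ is injective.
\item If $k\ge2$, then:
\begin{enumerate}[(a)]
\item $f(\Si)$ and $g(N)$ are disjoint;
\item $\pi_1(M)$ is finite and $M$ is not compact;
\item $\ti\Si$ is diffeomorphic to the universal cover of $\m N_g^1$;
\item the inclusion of $f(\Si)$ in $M$ maps $\pi_1(f(\Si))$ onto $\pi_1(M)$;
\item when $k=2$, the map $f_*^2$ is injective with cokernel isomorphic to $\mathbb Z$, and both $\pi_2(M)$ and $\pi_2(N)$ are infinite.
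\end{enumerate}
\item If $k\ge3$, then $f_*^1$ is injective, $\ti f$ is a $(k-1)$-connected embedding, and for each $\ep>0$ an isotopy of $\ti M$ along the geodesics normal to $\ti g(\ti N)$ carries $\ti f(\ti\Si)$ onto $S_\ep(\ti g(\ti N))$.
\end{enumerate}
\end{theorem}

The difficulty lies in Items (2)(b) and (2)(d). We deduce both, in a few lines, from an intersection theorem in the spirit of Frankel's.

\begin{theorem}\label{meet}
Let $M$, $N$ and $g$ be as in Theorem \ref{main}, with $M$ simply connected and $k\ge2$. If $f:\Si^{m-1}\to M$ is a totally geodesic immersion of a closed manifold, then $f(\Si)\cap\ga(f(\Si))\ne\emptyset$ for every isometry $\ga$ of $M$.
\end{theorem}

\begin{remark}\label{comparison}
In \cite[proof of Theorem 3.11]{MM}, two domains are attached to each pair of liftings $(\ti f,\ti g)$. They are bounded by the first and by the last contacts of the normal rays with the hypersurface. Item (2)(b) is proved by comparing the domains of different liftings of $g$ and ruling out that two of them glue to a closed topological manifold. That comparison, a lemma on nested domains and a volume argument then give Theorem \ref{meet} for deck transformations, and hence Item (2)(d). The isotopy in Item (3) comes from a structure theorem for properly embedded hypersurfaces \cite[Theorem 2.1]{MM}.

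We keep from \cite{MM} the radial projection of Lemma \ref{radial}, the last contact time, the use of volume, and the routine deductions from covering theory and the homotopy sequence. The new point is Claim \ref{outside}: the last-contact domain is determined by the hypersurface alone. All liftings of $f$ can therefore be compared in a single system of polar coordinates, where the intermediate value theorem produces an intersection. Finiteness of $\pi_1(M)$ is then a consequence of this intersection. The first-contact domains, the gluing argument, the nesting lemma and the structure theorem are no longer needed.
\end{remark}

Translations of $S^2\times\real$ show that Theorem \ref{meet} fails for $k=1$. The next example shows that the liftings of $f$, which meet when $k\ge 2$, need not have the same image.

\begin{example}
Let $B$ be $\real^3$ with the metric $dt^2+\sigma(t)^2d\theta^2$, where $\sigma$ is smooth, positive for $t>0$, and equal to $\sin t$ on $[0,2]$. The origin is a pole, and the ball of radius $2$ about it is a cap in the round $S^3$ larger than a hemisphere. A slightly tilted equator $\Si_0$ lies in this cap and is totally geodesic. Put $\ga(x,y)=(-x,-y)$ on $B\times S^2$. Theorem \ref{main} applies to $M=(B\times S^2)/\ga$, with $N=(\{0\}\times S^2)/\ga$ and $\Si=\Si_0\times S^2$. The two liftings of $\Si$ cross along a copy of $S^1\times S^2$.
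\end{example}

Section \ref{secmeet} contains the proof of Theorem \ref{meet}, and Section \ref{secmain} that of Theorem \ref{main}. Apart from textbook facts they use only Theorem B. That theorem is quoted without proof in \cite{MM}; for the reader's convenience we prove it in Section \ref{secB}.

\section{\bf Proof of Theorem \ref{meet}}\label{secmeet}

In this section $M$, $N$ and $g$ are as in Theorem \ref{main}, and $M$ is simply connected. By Theorem B, $\exp^\perp$ is a diffeomorphism. We use it to identify $M$ with the vector bundle $\m N_g$, and $N$ with the zero section. The bundle projection $\rho:M\to N$ is a homotopy equivalence. Put $U=\m N_g^1$. The geodesics normal to $N$ are the lines $t\mapsto tu$ with $u\in U$, and $(u,t)\mapsto tu$ is a diffeomorphism from $U\times(0,\infty)$ onto $M-N$. If $k\ge2$, then $U$ is connected.

\begin{lemma}\label{radial}
Let $f:\Si^{m-1}\to M$ be a totally geodesic immersion of a closed manifold.
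\begin{enumerate}[(a)]
\item If $k=1$, then $\rho\circ f:\Si\to N$ is a finite covering.
\item If $k\ge2$, then $f(\Si)$ misses $N$. Writing $f(p)=r(p)F(p)$, with $r(p)>0$ and $F(p)\in U$, the map $F:\Si\to U$ is a finite covering.
\end{enumerate}
In both cases $N$ is compact.
\end{lemma}

\begin{proof}
A geodesic tangent to $f$ at one point stays for all time in the compact set $f(\Si)$, whereas a line $t\mapsto tu$ leaves every compact set. So no such line is tangent to $f$.

If $k=1$, these lines are the fibers of $\rho$, so $\rho\circ f$ is an immersion. Let $k\ge2$. If $f(p)$ were in $N$, the hyperplane $df(T_p\Si)$ would contain a unit vector of the $k$-dimensional normal space of $N$, giving a tangent line. Hence $f(\Si)$ misses $N$. The fibers of the submersion $tu\mapsto u$ are normal rays, so $F$ is an immersion.

In each case we have an immersion of a closed manifold into a connected manifold of the same dimension. Such a map is a finite covering. It is in particular onto, so $N=\rho(f(\Si))$ is compact.
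\end{proof}

\begin{proof}[Proof of Theorem \ref{meet}]
Put $K=f(\Si)$. For any isometry $\ga$, the immersion $\ga\circ f$ is totally geodesic too. By Lemma \ref{radial} we can write $\ga\circ f=r_\ga F_\ga$, where $F_\ga:\Si\to U$ is a finite covering. The last time at which the ray through $u\in U$ meets $\ga K$ is
\[
T_\ga(u)=\max\{r_\ga(p)\mid F_\ga(p)=u\}>0.
\]
Over an evenly covered open set, $T_\ga$ is the maximum of finitely many smooth functions. So $T_\ga$ is continuous, and
\[
D_\ga=\{tu\mid u\in U,\ 0\le t\le T_\ga(u)\}
\]
is a compact set containing $\ga K$.

\begin{claim}\label{outside}
$M-D_\ga$ is the only unbounded component of $M-\ga K$.
\end{claim}

Indeed, $M-D_\ga=\{tu\mid t>T_\ga(u)\}$ is open, connected and unbounded. Its boundary $\{T_\ga(u)u\mid u\in U\}$ lies in $\ga K$, so it is a component of $M-\ga K$. All other components lie in the compact set $D_\ga$. This proves the claim.

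Denote the identity of $M$ by $1$. An isometry $\ga$ takes the unbounded component of $M-K$ to that of $M-\ga K$. Hence $\ga D_1=D_\ga$, and these two sets have the same finite volume. This excludes $T_\ga>T_1$ on all of $U$, since $D_\ga$ would then contain both $D_1$ and the nonempty open set $\{tu\mid T_1(u)<t<T_\ga(u)\}$, which is disjoint from $D_1$. It likewise excludes $T_\ga<T_1$ on all of $U$. As $U$ is connected, $T_\ga(u)=T_1(u)$ for some $u$. The point $T_1(u)u$ lies in $K\cap\ga K$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{secmain}

Choose arbitrary liftings $\ti f$ and $\ti g$, and put $K=\ti f(\ti\Si)$. The manifolds $\ti M$ and $\ti N$ are complete, $\ti g$ has no focal points, and $\ti f$ is totally geodesic. Since $\pi_1(\Si)$ is finite, $\ti\Si$ is closed. Thus Section \ref{secmeet} applies to $\ti f$ and $\ti g$, and from now on $\rho$, $U$, $r$ and $F$ refer to these maps. By Lemma \ref{radial}, $\ti N$ is compact. So $N$ is compact and $\pi_1(N)$ is finite.

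Note that $f_*^1$ is injective whenever $\ti f$ is. For if a loop $\alpha$ in $\Si$ has null-homotopic image in $M$ and $\ti\alpha$ is a lifting of $\alpha$, then $\ti f\circ\ti\alpha$ is closed. By injectivity $\ti\alpha$ is closed, so $\alpha$ is null-homotopic.

\medskip\noindent\emph{Item} (1). The covering $\rho\circ\ti f:\ti\Si\to\ti N$ is a diffeomorphism, because $\ti N$ is simply connected. Hence $\ti f$ is an embedding and $f_*^1$ is injective. Since $\rho$ is a homotopy equivalence, so is $\ti f$.

\medskip\noindent\emph{Items} (2)(a) \emph{and} (2)(c). If $f(\Si)$ met $g(N)$, suitable liftings of $f$ and $g$ would also meet, contrary to Lemma \ref{radial}(b). The bundle $U$ is the pullback of $\m N_g^1$ by the finite covering $\ti N\to N$, so it is a finite cover of $\m N_g^1$. Composing with $F$, we see that $\ti\Si$ is the universal cover of $\m N_g^1$.

\medskip\noindent\emph{Items} (2)(b) \emph{and} (2)(d). By Theorem \ref{meet}, $K\cap\ga K\neq\emptyset$ for every deck transformation $\ga$ of $\ti M\to M$. The deck group acts properly discontinuously and $K$ is compact, so this group is finite. Thus $\pi_1(M)$ is finite, and $M$ is not compact because its finite cover $\ti M=\m N_{\ti g}$ is not.

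Now fix $x\in K$. For each deck transformation $\ga$ the set $K\cup\ga K$ is path connected, so it contains a path from $x$ to $\ga x$. This path projects to a loop in $f(\Si)$ representing the element of $\pi_1(M)$ that corresponds to $\ga$.

\medskip
For the remaining items, let $q:U\to\ti N$ be the bundle projection. Its fiber is $S^{k-1}$, and
\begin{equation}\label{factor}
\rho\circ\ti f=q\circ F.
\end{equation}

\noindent\emph{Item} (2)(e). For $k=2$, the homotopy sequence of $q$ contains
\[
0\longrightarrow\pi_2(U)\xrightarrow{\ q_*^2\ }\pi_2(\ti N)\longrightarrow\mathbb Z\longrightarrow\pi_1(U).
\]
The group $\pi_1(U)$ is finite, since the universal covering $F$ of $U$ is finite. So $q_*^2$ is injective, and its cokernel is isomorphic to a subgroup of finite index in $\mathbb Z$, hence to $\mathbb Z$. Covering maps and $\rho$ induce isomorphisms on $\pi_2$. By \eqref{factor}, $f_*^2$ is therefore injective with cokernel $\mathbb Z$, and $\pi_2(M)\cong\pi_2(N)$ is infinite.

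\medskip\noindent\emph{Item} (3). The homotopy sequence shows that $q$ is $(k-1)$-connected. As $k\ge3$, it follows that $U$ is simply connected, so $F$ is a diffeomorphism. Hence $\ti f=rF$ is an embedding and $f_*^1$ is injective. By \eqref{factor}, $\ti f$ is $(k-1)$-connected.

Finally, $K=\{T(u)u\mid u\in U\}$ for the smooth positive function $T=r\circ F^{-1}$. Take a smooth function $\chi$ with compact support in $(0,\infty)$, equal to $1$ on an interval containing $\ep$ and all values of $T$. The radial vector field $\chi(t)(\ep-T(u))\,\partial_t$ on $U\times(0,\infty)$ extends by zero to a compactly supported field on $\ti M$. At time $s\in[0,1]$ its flow sends $T(u)u$ to $((1-s)T(u)+s\ep)u$. So the flow carries $K$ onto $\ep U=S_\ep(\ti g(\ti N))$ at time $1$. This completes the proof of Theorem \ref{main}. \qed

\section{\bf Proof of Theorem B}\label{secB}

The argument below is a standard use of the index form, and no novelty is claimed for it. We use the following fact \cite[Chapter 11]{BC}. Along a geodesic segment that leaves $N$ orthogonally and contains no focal point, the index form $I$ is nonnegative on piecewise smooth fields that are tangent to $N$ at the initial point and vanish at the final point.

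Give $\m N_g$ the metric pulled back by $\exp^\perp$. A local isometry from a complete manifold to a connected one is a covering map \cite[Chapter 7]{dC}. It therefore suffices to show that every smooth curve $v:[0,1)\to\m N_g$ of finite length stays in a compact set. Let $x(s)\in N$ be the foot point of $v(s)$.

By the Gauss lemma the fiber norm is $1$-Lipschitz on $\m N_g$, so $|v(s)|$ is bounded. The curve $\exp^\perp v(s)$ has finite length in the complete manifold $M$. Hence all the geodesics $c_s(t)=\exp^\perp(tv(s))$, $0\le t\le2$, lie in one compact set and have bounded speed. So there is a constant $C$ with $|\langle R(V,c_s')c_s',V\rangle|\le C|V|^2$ along all of them.

Fix $s$ and consider the $N$-Jacobi field $J(t)=\partial_sc_s(t)$. It satisfies $|J(0)|=|x'(s)|$ and $|J(1)|=|v'(s)|$, the last norm being that of the pulled-back metric. We claim that
\begin{equation}\label{jacobi}
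|J(0)|\le e^{1+C}|J(1)|.
\end{equation}
If $v(s)=0$, then $J(1)-J(0)$ is normal to $N$ and $J(0)$ is tangent to $N$, so \eqref{jacobi} is clear. Otherwise, given $a\in[0,1]$, let $V$ equal $J$ on $[0,a]$ and $(a+1-t)Y(t)$ on $[a,a+1]$, where $Y$ is parallel and $Y(a)=J(a)$. The interval $[0,a]$, together with the boundary term at $N$, contributes $\langle J(a),J'(a)\rangle$ to $I(V,V)$. Thus
\[
0\le I(V,V)\le\langle J(a),J'(a)\rangle+(1+C)|J(a)|^2.
\]
So $e^{2(1+C)a}|J(a)|^2$ is nondecreasing on $[0,1]$, which gives \eqref{jacobi}.

By \eqref{jacobi}, the curve $x$ has finite length. Since $N$ is complete, $x$ stays in a compact set. As $|v(s)|$ is bounded, $v$ stays in a compact subset of $\m N_g$. \qed

\end{document}
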